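\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\rE}{\mathrm E}
\newcommand{\rH}{\mathrm H}
\newcommand{\rO}{\mathrm O}
\newcommand{\rU}{\mathrm U}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Non-symplectic automorphisms and derived equivalence]{Non-symplectic automorphisms of K3 surfaces and derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that equivariantly derived equivalent K3 surfaces with non-symplectic automorphisms of order $N$ are equivariantly isomorphic, unless $N$ is $8$, $10$, $11$, $12$, $14$ or $15$, and we construct counterexamples in each of these orders. For an arbitrary nontrivial finite group, the underlying surfaces are isomorphic unless the group has order $11$.
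\end{abstract}

\maketitle

\section{Introduction}

A complex projective K3 surface need not be determined by its derived category, and the number of Fourier--Mukai partners can be arbitrarily large \cite{HLOY}. Symmetries change the picture. Bridgeland and Maciocia \cite{BM} showed that derived equivalent Enriques surfaces are isomorphic. Hassett and Tschinkel \cite[Cor.~4.2]{HT} extended this from Enriques involutions to all anti-symplectic involutions: if two K3 surfaces with such involutions are equivariantly derived equivalent, then they are equivariantly isomorphic. They also showed that this fails for symplectic involutions \cite[\S\S 9--10]{HT}.

We determine exactly the orders to which their theorem extends. Let $g$ be an automorphism of finite order $N$ of a K3 surface $X$. It is \emph{non-symplectic} if it acts nontrivially on $\rH^{2,0}(X)$, and \emph{purely non-symplectic} if $\langle g\rangle$ acts faithfully there. Our main result has two parts:
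\begin{itemize}
\item if $g$ is non-symplectic and
$$N\notin\{8,10,11,12,14,15\},$$
then every pair equivariantly derived equivalent to $(X,g)$ is isomorphic to $(X,g)$; this also holds for purely non-symplectic $g$ of order $14$ or $15$ (Theorem~\ref{theo:main});
\item there are counterexamples in all six excluded orders, and purely non-symplectic ones in orders $8$, $10$, $11$, $12$ (Theorem~\ref{theo:examples}).
\end{itemize}
For general finite groups, symplectic or not, we deduce that
\begin{itemize}
\item K3 surfaces that are equivariantly derived equivalent for faithful actions of a finite group $G\neq 1$ are isomorphic as surfaces, unless $|G|=11$; this exception occurs (Theorem~\ref{theo:groups}).
\end{itemize}

The reduction to lattice theory in Section~\ref{sect:mukai} is that of \cite{HT}: it suffices to show that the invariant lattice $S\subset \rH^2(X,\bZ)$ is unique in its genus and that the automorphisms of its discriminant form lift. For involutions $S$ is $2$-elementary, and these properties are due to Nikulin. In higher order they can fail. In Section~\ref{sect:lattices} we give sufficient conditions, using the theory of Miranda and Morrison \cite{MM}. In Section~\ref{sect:fixed} we bound the Jordan decomposition of $S$ in terms of fixed points, and list the relevant solutions of the holomorphic Lefschetz formula. These are combined in Section~\ref{sect:rigid}. We rely on the classification in prime order \cite{Nik-finite,AST} and on Keum's results on possible orders \cite{Keum,Keum60}, but not on the computer-aided classification of finite group actions by Brandhorst and Hofmann \cite{BH}.

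The counterexamples in Section~\ref{sect:examples} are relative Jacobians of genus one fibrations. Surfaces of this kind with an automorphism of order $11$ were found by Oguiso and Zhang \cite{OZ}. Relative Jacobians were used to produce Fourier--Mukai partners of rational elliptic surfaces by Uehara \cite{Uehara}, following Bridgeland \cite{Bridge}; for K3 surfaces of Picard rank two, see Meinsma and Shinder \cite{MS}.

\section{Lattice results}
\label{sect:lattices}

Let $S$ be an even nondegenerate lattice, and put $Q(x)=x^2/2$. Write $A=S^*/S$ for its discriminant group, $q_S$ for the discriminant form, and $A_p$ for the $p$-primary part of $A$. Let $u_p$ be the rank of the unimodular Jordan component of $S\otimes\bZ_p$. Thus $\rk S-u_p$ is the minimal number of generators of $A_p$, and $u_2$ is even. A prime $p$ is \emph{bad} if $A_p\neq 0$ and $u_p\le 1$. In rank at most two, all primes dividing $|A|$ are bad.

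We call $S$ \emph{rigid} if, for every even lattice $S'$ of the same signature, each isomorphism $q_S\simeq q_{S'}$ is induced by an isometry $S\simeq S'$. Equivalently, $S$ is unique in its genus and $\rO(S)\to\rO(q_S)$ is onto \cite[Cor.~1.9.4]{Nik-lattice}.

\subsection*{Spinor norms}
Put $\Gamma_p=\{\pm1\}\times\bZ_p^\times/(\bZ_p^\times)^2$. Let $\Sigma_p\subset\Gamma_p$ be the image, under determinant and spinor norm, of the group of isometries of $S\otimes\bZ_p$ acting trivially on $A_p$. The reflection $s_x$ has spinor norm $Q(x)$.

\begin{prop}[{\cite[Ch.~VIII]{MM}}]
\label{prop:MM}
If $S$ is indefinite of rank at least three and the diagonal map
$\{\pm1\}^2\to\prod_p\Gamma_p/\Sigma_p$
is surjective, then $S$ is rigid.
\end{prop}

The following computations are special cases of those in \cite{MM}. Write $S\otimes\bZ_2=\bigoplus_i L_i(2^i)$, with $L_i$ unimodular of rank $l_i$.

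\begin{lemm}
\label{lemm:local}
\begin{enumerate}
\item If $u_p\ge2$ then $\Sigma_p=\Gamma_p$. If $u_p=1$ then $\Sigma_p$ contains an element of determinant $-1$.
\item If $l_1\ge2$ or $l_1+l_2\ge3$, then $(1,5)\in\Sigma_2$.
\item If $l_1\ge3$ or $(l_1,l_2)=(2,1)$, then $(1,c)\in\Sigma_2$ for every unit $c$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $Q(x)$ is a unit then $s_x$ acts trivially on $A_p$, so $(-1,Q(x))\in\Sigma_p$. This gives (1), since $Q$ represents all units on an even unimodular binary $\bZ_p$-lattice.

A unimodular $\bZ_2$-lattice either has an even binary summand or is diagonal of rank at most two. Suppose that $L_i$ has such a summand $W$, with $i\ge1$. Take $x\in W(2^i)$ with $Q(x)\in2^i\bZ_2^\times$, and $y\in x+2^iW$. Then $s_x$ and $s_y$ preserve $S\otimes\bZ_2$ and agree on $A_2$, and $Q(y)/Q(x)$ takes every value in $1+2^i\bZ_2$. This proves (2) and (3) when $i=1$, and (2) when $i=2$.

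Suppose that $L_1(2)$ has an orthogonal basis $x,x'$. Then $Q(x+2x')/Q(x)\equiv5\pmod 8$. If also $L_2(4)$ is generated by one vector $y$, then $Q(x+y)/Q(x)\equiv3\pmod4$. This finishes (3).

For (2), there remains the case where $L_1(2)$ is generated by $x$ and $L_2(4)$ has an orthogonal basis $y,y'$. One of $Q(y)\pm Q(y')$ is $4$ modulo $8$. Hence two of the units $Q(x)$, $Q(x+y)$, $Q(x+y')$, $Q(x+y+y')$ have ratio $5$ modulo $8$.
\end{proof}

\subsection*{Criteria for rigidity}

\begin{prop}
\label{prop:criteria}
An even lattice $S$ of signature $(1,\rk S-1)$ is rigid in each of the following cases:
\begin{itemize}
\item[(a)] $\rk S=1$ and $|A|=2p^j$, with $p$ prime and $j\ge0$;
\item[(b)] $\rk S=2$ and $|A|$ divides one of $5,9,21,28,32,48$;
\item[(c)] $\rk S\ge3$, and the set of bad primes is contained in $\{3\}$ or in $\{7\}$;
\item[(d)] no prime $p\ge5$ is bad, $u_3\ge1$, $3A_3=0$, and either $2A_2=0$ or $|A_2|\le16$;
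\item[(e)] no odd prime is bad, and $\rk S=1$, or $4A_2=0$, or
$$|A_2|<\max(64,\,8^{\rk S-1}).$$
\end{itemize}
\end{prop}

\begin{proof}
In (a) we have $\rO(q_S)=\{\pm1\}$.

In (b), $Q$ is an integral binary form of discriminant $|A|$. By reduction theory, $Q$ or $-Q$ is equivalent to a form in the following table.
$$
\begin{array}{c|l|c||c|l|c|c}
|A|&Q&|\rO(q_S)|&|A|&Q&|\rO(q_S)|&\varepsilon\\ \hline
1&xy&1&8&x^2-2y^2&2&\\
4&2xy&2&12&x^2-3y^2\ ^*&4&2+\sqrt3\\
4&x^2-y^2&1&21&x^2+xy-5y^2\ ^*&4&\frac{5+\sqrt{21}}2\\
9&3xy&4&24&x^2-6y^2\ ^*&4&5+2\sqrt6\\
9&x^2+3xy\ ^*&2&28&x^2-7y^2\ ^*&4&8+3\sqrt7\\
16&4xy&4&32&x^2-8y^2\ ^*&4&3+2\sqrt2\\
16&2x^2-2y^2&4&32&2x^2-4y^2&8&3+2\sqrt2\\
16&x^2-4y^2\ ^*&2&48&x^2-12y^2\ ^*&4&7+4\sqrt3\\
5&x^2+xy-y^2&2&48&2x^2-6y^2\ ^*&16&2+\sqrt3
\end{array}
$$
Unstarred forms are equivalent to their negatives. The listed forms and the negatives of the starred ones have pairwise non-isomorphic discriminant forms, so each is unique in its genus. When a unit $\varepsilon$ is listed, $Q$ is a multiple of the norm form of a quadratic order $R$, and $\varepsilon$ is an isometry acting by multiplication on $A\simeq R/\sqrt{|A|}R$. In each case $\rO(q_S)$ is generated by $-1$, the interchange of $x$ and $y$ (for multiples of $xy$), the map $y\mapsto-y$ (for diagonal forms), and $\varepsilon$. For example, in the last entry $\varepsilon^2\equiv7\pmod{4\sqrt3}$, so the $\pm\varepsilon^j$ give eight elements of $\rO(q_S)$, and $y\mapsto -y$ gives the other eight.

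Part (c) follows from Proposition~\ref{prop:MM} and Lemma~\ref{lemm:local}(1), as $-1$ is not a square modulo $3$ or $7$.

In rank at most two, (d) and (e) follow from (a) and (b). Assume $\rk S\ge3$. In (d), either $u_2\ge2$ or Lemma~\ref{lemm:local}(3) applies. So $(1,-1)$ is trivial in $\Gamma_2/\Sigma_2$ and generates $\Gamma_3/\Sigma_3$, while $(-1,1)$ generates $\Gamma_2/\Sigma_2$. Thus Proposition~\ref{prop:MM} applies.

In (e) it suffices to have $(1,5)\in\Sigma_2$. If this fails, then $l_0=0$, $l_1\le1$ and $l_1+l_2\le2$. Hence $4A_2\ne0$ and $|A_2|\ge 8^{\rk S-1}\ge64$.
\end{proof}

\section{Mukai lattices and invariant sublattices}
\label{sect:mukai}

We work over $\bC$. For K3 surfaces $X$ and $Y$ with faithful actions of a finite group $G$, an \emph{equivariant derived equivalence} is a Fourier--Mukai equivalence whose kernel is linearized for the diagonal action on $X\times Y$; see \cite[\S 2]{HT22}. It induces a $G$-equivariant Hodge isometry of Mukai lattices
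$\widetilde\rH(X,\bZ)\simeq\widetilde\rH(Y,\bZ)$.

Until Section~\ref{sect:groups}, $G=\langle g\rangle$ is cyclic of order $N$ and $g$ is non-symplectic. Then $X$ is projective \cite{Nik-finite}. We say that $g$ has \emph{type} $(m,n)$ if $N=mn$ and $g$ acts on $\rH^{2,0}(X)$ with order $n$. Put
$$
\rH=\rH^2(X,\bZ),\qquad S=\rH^G\subset\Pic(X).
$$
The lattice $S$ contains an ample class, and the notation of Section~\ref{sect:lattices} will refer to it. The next statement is proved as in \cite[Cor.~4.2]{HT}.

\begin{prop}
\label{prop:glue}
If $S$ is rigid and there is a $G$-equivariant Hodge isometry $\widetilde\rH(X,\bZ)\simeq\widetilde\rH(Y,\bZ)$, then $X$ and $Y$ are $G$-equivariantly isomorphic.
\end{prop}

\begin{proof}
Put $S'=\rH^2(Y,\bZ)^G$. The given isometry restricts to an equivariant Hodge isometry $S^\perp\to S'^\perp$, with complements taken in $\rH^2$. This induces an isomorphism $q_S\simeq q_{S'}$, which lifts to an isometry $S\to S'$. The two isometries glue to an equivariant Hodge isometry $f:\rH^2(X,\bZ)\to\rH^2(Y,\bZ)$. After a change of sign, $f$ respects the positive cones.

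Let $L\in S$ be ample. There is a unique element $w$ of the Weyl group of $Y$ such that $wf(L)$ is ample. Since $f(L)$ is invariant, uniqueness shows that $w$ commutes with $G$. By the Torelli theorem, $wf$ is induced by an equivariant isomorphism.
\end{proof}

Write the characteristic polynomial of $g$ on $\rH$ as $\prod_{d\mid N}\Phi_d^{\mu_d}$, with $\Phi_d$ cyclotomic. Then $\mu_1=\rk S\ge1$ and $\mu_n\ge1$. If $h\in G$ has prime order $p$, then
$$
\rk\rH^h=\sum_{d\mid N/p}\mu_d\,\varphi(d).
$$

\begin{lemm}
\label{lemm:size}
Put $e_p=\mu_p+\mu_{p^2}+\cdots$. Then $|A_p|\le p^{e_p}$, and $p^jA_p=0$, where $j$ is the number of nonzero terms in this sum. In particular, $NA=0$.
\end{lemm}

\begin{proof}
Let $K=S^\perp$. The group $A\simeq K^*/K$ has trivial $G$-action, so it is a quotient of $K^*/(1-g)K^*$. The latter has order $\prod_{d>1}\Phi_d(1)^{\mu_d}$, and is killed by the value at $1$ of the minimal polynomial of $g$ on $K$. Finally, for $d>1$ we have $\Phi_d(1)=p$ if $d$ is a power of a prime $p$, and $\Phi_d(1)=1$ otherwise.
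\end{proof}

\section{Generalities concerning fixed points}
\label{sect:fixed}

\subsection*{Known results}
A nontrivial symplectic automorphism of finite order has the following invariants \cite{Nik-finite}:
$$
\begin{array}{l|ccccccc}
\text{order}&2&3&4&5&6&7&8\\ \hline
\text{number of fixed points}&8&6&4&4&2&3&2\\
\text{rank of the invariant lattice}&14&10&8&6&6&4&4
\end{array}
$$
In particular, $m\le 8$.

\begin{prop}[{\cite[Thms.~0.1, 2.1, 2.4]{AST}}]
\label{prop:AST}
Let $h$ be non-symplectic of odd prime order $p$, and put $r=\rk\rH^h$. Then $\rH^h$ has discriminant group $(\bZ/p)^b$, and
$$\frac{22-r-(p-1)b}{2(p-1)}$$
is a nonnegative integer. If $X^h$ contains curves, then one of them has this genus and the others are rational.

If $p=3$, there are $r/2-1$ isolated fixed points, and the sum of $1-\operatorname{genus}(C)$ over the fixed curves $C$ is $r/2-4$.

If $p\ge5$, one of the following holds:
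\begin{enumerate}
\item $r=2$ and $p\in\{5,11\}$;
\item $p=7$, $r=4$, and $X^h$ consists of three points;
\item $p=5$, $r=6$, and $X^h$ consists of four points, at exactly one of which $h$ acts by a scalar on the tangent space;
\item $X^h$ contains a curve and two isolated points with distinct tangent representations, or four isolated points with pairwise distinct tangent representations.
\end{enumerate}
\end{prop}

\subsection*{Equivariant cohomology}
Let $p\mid N$, let $P\subset G$ be the Sylow $p$-subgroup, $q=|P|$, and let $h\in P$ have order $p$. Let $w_p$ be the number of $G$-orbits of components of $X^h$ that meet $X^P$. Here an orbit is counted twice if it consists of curves that are rational or are fixed pointwise by $P$.

\begin{lemm}
\label{lemm:orbits}
We have $u_p\ge w_p-2$. Moreover, for large $j$,
$$
|\rH^{2j}_G(X^h,\bZ_{(p)})|\le q^{2+\rk S}/|A_p|.
$$
\end{lemm}

\begin{proof}
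Take coefficients in $\bZ_{(p)}$ and $j$ large. Stabilizers of points outside $X^h$ have order prime to $p$, so $\rH_G^{2j}(X)\simeq\rH_G^{2j}(X^h)$. The orbit of a component $Z\subset X^h$, with stabilizer $G_Z$, contributes the summand $\rH^{2j}_{G_Z}(Z)$.

If $z\in Z$ is fixed by $P$, the composition
$$\rH^{2j}(G_Z)\to\rH^{2j}_{G_Z}(Z)\to\rH^{2j}_P(z)=\bZ/q$$
is an isomorphism, so $\bZ/q$ splits off. If moreover $Z$ is a curve that is rational or fixed pointwise by $P$, then $\rH^{2j}_{G_Z}(Z)\simeq(\bZ/q)^2$, by the projective bundle formula or the K\"unneth formula. Thus $\rH^{2j}_G(X)$ contains $(\bZ/q)^{w_p}$.

The Borel spectral sequence filters $\rH^{2j}_G(X)$ by subquotients of $\bZ/q$, $\rH^{2j-2}(G,\rH)$ and $\bZ/q$. Since $\rH$ is unimodular, its orthogonal projection to $S\otimes\bQ$ is $S^*$. Hence the norm map on $\rH$ has image $NS^*$, and the middle group is the $p$-part of $S/NS^*$. This group is killed by $q$, has exactly $u_p$ cyclic summands of order $q$, and has order $q^{\rk S}/|A_p|$. Both claims follow.
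\end{proof}

\subsection*{Lefschetz formulas}
Choose the generator $g$ to act on $\rH^{2,0}(X)$ by $\zeta^m$, where $\zeta=e^{2\pi i/N}$. An isolated fixed point has \emph{weight} $a$ if its tangent eigenvalues are $\zeta^a$ and $\zeta^{m-a}$. We may assume $m/2\le a\le(N+m)/2$. We have $a\ne m$, and $\gcd(a,m)=1$ by faithfulness. Let $\nu_a$ be the number of such points. Let $\alpha$ be the sum of $1-\operatorname{genus}(C)$ over the curves $C\subset X^g$; there are no such curves if $m>1$. The topological Lefschetz formula is
$$
\chi(X^g)=2\alpha+\sum_a\nu_a=2+\operatorname{tr}(g|\rH).
$$
The holomorphic formula \cite[Thm.~4.6]{AtSi} is
\begin{equation}
\label{eq:hol}
1+\zeta^{-m}=\sum_a\frac{\nu_a}{(1-\zeta^a)(1-\zeta^{m-a})}+\alpha\frac{1+\zeta^m}{(1-\zeta^m)^2}.
\end{equation}
In particular, $X^g\neq\emptyset$ when $n>2$. Multiplying by $1-\zeta^m$ gives
\begin{equation}
\label{eq:cot}
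\sum_a\nu_at_a=4\sin\frac{2\pi}n+2\alpha\cot\frac\pi n,\qquad
t_a=\cot\frac{(a-m)\pi}N-\cot\frac{a\pi}N.
\end{equation}
For $a>m$, the $t_a$ are positive and decreasing.

\begin{lemm}
\label{lemm:alpha}
If $N\ge8$ then $\alpha\ge0$. If also $n>2$, then $g$ has an isolated fixed point and $\chi(X^g)>0$.
\end{lemm}

\begin{proof}
A fixed curve of genus $\gamma\ge2$ would give a smooth curve of genus $\gamma$ and self-intersection $N(2\gamma-2)>4\gamma+5$ on a resolution of $X/G$. By \cite[Thm.~4.1]{Hart}, a surface containing such a curve is birationally ruled over it. This is impossible, as $X$ has irregularity zero. The rest follows from \eqref{eq:cot}.
\end{proof}

The relations in (3) below also appear in \cite{ACV}.

\begin{lemm}
\label{lemm:power}
\begin{enumerate}
\item If $9\mid N$, the elements of order $3$ in $G$ are non-symplectic.
\item If $16\mid N$, the involution in $G$ is non-symplectic.
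\item If $N=9$, then
$$\nu_3=2\alpha+1,\qquad \nu_2+\nu_5=3\alpha+1,\qquad 3\nu_2+\nu_4=8\alpha+4.$$
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume $N=9$ or $16$. Put $C_j=\cot(j\pi/N)$. The $C_j$ with $0<j<N/2$ and $\gcd(j,N)=1$ are linearly independent over $\bQ$ \cite{Okada}.

For $N=9$ we have $\sqrt3=3C_3=C_1-C_2+C_4$. In type $(3,3)$ the $t_a$ are $-C_1-C_2$, $C_1-C_4$ and $C_2+C_4$. Their span does not contain $2\sqrt3$, contradicting \eqref{eq:cot}. In type $(1,9)$ we have $4\sin(2\pi/9)=C_1-C_4$, and comparing coefficients in \eqref{eq:cot} gives (3).

Let $N=16$. If $g^4$ is symplectic, its $(-1)$-eigenspace has dimension $14-8=6$; but this dimension is $4\mu_8$. In type $(2,8)$, the $t_a$ are integral combinations of $C_1,C_3,C_5,C_7$, whereas the right side of \eqref{eq:cot} is $2\sqrt2=(C_1+C_3-C_5-C_7)/2$.
\end{proof}

\begin{lemm}
\label{lemm:one}
Suppose that $\alpha=0$ and $g$ has exactly one isolated fixed point. Then $g$ has type $(4,3)$, $(3,5)$, $(2,7)$, $(1,12)$ or $(1,30)$. In the last case the tangent eigenvalues are $\zeta^4$ and $\zeta^{-3}$.
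\end{lemm}

\begin{proof}
Write the tangent eigenvalues as $e^{i(\pi/n\pm\psi)}$, and put $c=2\cos(\pi/n)$. Then \eqref{eq:hol} becomes
$$c\,(c-2\cos\psi)=1.$$
So $c$ is an algebraic unit, and $n$ is neither $2$ nor twice a prime power.

The equation also gives $|c-c^{-1}|\le2$, that is, $|c|\ge\sqrt2-1$. Applying it to all generators of $G$, we find that $k\pi/n$ differs from a right angle by more than $11.9^\circ$ whenever $\gcd(k,n)=1$. Hence $n\le7$ if $n$ is odd, $n\le12$ if $4\mid n$, and $n\le30$ otherwise.

This leaves $n=3,5,7,12,30$, with $\psi=\pi/2$, $\pi/3$, $2\pi/7$, $\pi/4$, $7\pi/30$ respectively. The tangent eigenvalues then determine $N$.
\end{proof}

\begin{lemm}
\label{lemm:two}
For the types in the table below, $\chi(X^g)\ne2$. Except possibly in type $(1,30)$, we have $\chi(X^g)\ge3$.
\end{lemm}
$$
\begin{array}{c|c|l}
(m,n)&4\sin(2\pi/n)&\text{the }t_a\text{, in order of increasing }a\\ \hline
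(1,16)&1.53&2.61,\ 0.92,\ 0.50,\ \dots\\
(1,20)&1.24&3.24,\ 1.12,\ 0.59,\ \dots,\ 0.16\\
(1,24)&1.04&3.86,\ 1.32,\ 0.68,\ 0.43,\ 0.30,\ \dots\\
(1,30)&0.83&4.81,\ 1.63,\ 0.83,\ 0.51,\ 0.36,\ 0.27,\ \dots,\ 0.11\\
(2,12)&2&-15.19,\ 5.18,\ 1.11,\ 0.54,\ \dots\\
(4,6)&3.46&-10.01,\ 6.29,\ 1.65,\ \dots\\
(6,4)&4&-8.90,\ 6.83,\ 1.17,\ 0.90\\
(5,4)&4&-5.04,\ -7.69,\ 5.59,\ 2.57,\ 1.64,\ 1.22,\ \dots\\
(5,6)&3.46&-7.78,\ -11.76,\ 8.14,\ 3.59,\ 2.18,\ 1.52,\ 0.93,\ \dots
\end{array}
$$

\begin{proof}
If $\chi(X^g)\le2$, then Lemma~\ref{lemm:alpha} shows that $\alpha=0$ and that there are one or two isolated fixed points. Lemma~\ref{lemm:one} deals with one point. For two points, \eqref{eq:cot} reads $t_a+t_b=4\sin(2\pi/n)$, and we may assume $t_a\ge2\sin(2\pi/n)$. All such $t_a$ are displayed, rounded to two decimals; the omitted values are positive and decreasing. In no case is $4\sin(2\pi/n)-t_a$ one of the $t_b$.
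\end{proof}

\section{Rigidity of invariant lattices}
\label{sect:rigid}

Call $g$ \emph{exceptional} if $N\in\{8,10,11,12\}$, or if $g$ has type $(2,7)$ or $(3,5)$.

\begin{theo}
\label{theo:main}
Let $g$ be a non-symplectic automorphism of finite order of a K3 surface $X$, and let $G=\langle g\rangle$. If $g$ is not exceptional, then $S=\rH^2(X,\bZ)^G$ is rigid. Consequently, every K3 surface $G$-equivariantly derived equivalent to $X$ is $G$-equivariantly isomorphic to $X$.
\end{theo}

The second claim follows from the first by Proposition~\ref{prop:glue}. The rest of this section proves the first. Letters (a)--(e) refer to Proposition~\ref{prop:criteria}, and bounds on $A$ in terms of the $\mu_d$ come from Lemma~\ref{lemm:size}. Note that if $p$ is bad and $u_p\ge1$, then $\mu_1\ge2$.

\subsection*{Preliminary reductions}
By \cite{Keum} we have $\varphi(N)\le20$, so either $N\le22$ or
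$$
N\in\{24,25,26,27,28,30,32,33,34,36,38,40,42,44,48,50,54,60,66\}.
$$
If $N=60$, then $(X,G)$ is unique by \cite{Keum60}. The surface is $y^2+x^3+t^{11}-t=0$, all fibres are irreducible, $G$ preserves the fibration and its zero section, and $g^{30}$ is $y\mapsto -y$. So $S$ is the hyperbolic plane $\rU$, which is rigid.

Suppose that $N=24$ and the involution $\iota\in G$ is symplectic. If $m\neq8$, then $g$ fixes at least three of the eight points of $X^\iota$, by Lemma~\ref{lemm:two}. The number of orbits of odd size on $X^\iota$ is even, so $w_2\ge4$ and $u_2\ge2$. Thus $\mu_1\ge 2$, only $3$ can be bad, and (b) or (c) applies.

If $m=8$, then $\mu_1+2\mu_3=4$ and $\mu_3\ge1$, so $\mu_1=2$. The symplectic subgroup has orbits of sizes $1,1,2,4$ on $X^\iota$, and $G$ preserves each of them. Lemma~\ref{lemm:orbits} gives $8\cdot8\cdot4\cdot2\le8^4/|A_2|$, so $|A_2|\le 8$. As $\mu_3=1$, the order of $A$ divides $24$, and (b) applies.

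We may therefore assume that $N\ne60$ and, using Lemma~\ref{lemm:power}, that
\begin{equation}
\label{eq:assume}
\text{if $N\in\{16,24,32,48\}$, the involution in $G$ is non-symplectic.}
\end{equation}

\subsection*{Case I: some prime $p\ge5$ is bad}
Let $h\in G$ have order $p$, and put $r=\rk\rH^h$. If $p^2\mid N$, then $p=5$ and $20$ divides $22-r$, so $r=2$. By Lemma~\ref{lemm:orbits} we have $w_p\le3$, which excludes (4) of Proposition~\ref{prop:AST}. Whether or not $h$ is symplectic, three possibilities remain.

\emph{Suppose $r=2$.} If $\mu_1=1$, then $|A|=2p^j$ and (a) applies. Otherwise $S=\rH^h$, and $|A|=5$ or $121$ by Proposition~\ref{prop:AST}. The first value is covered by (b). The second forces $\mu_{11}=2$, hence $N=11$, which is exceptional.

\emph{Suppose $p=7$, $r=4$, and $X^h$ consists of three points.} If $g$ fixed none of them, we would have $21\mid N$ and $n=2$, contradicting $m\le8$. By Lemma~\ref{lemm:one} it does not fix exactly one. So it fixes all three, $u_7=1$, and $\mu_1\ge2$. We have
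$$\mu_1+\mu_2+2\mu_3+2\mu_4\le4.$$
If $\mu_1=2$, then $|A|$ divides $21$ or $28$, and (b) applies. If $\mu_1\ge3$, then $|A_2|\le2$ and $A_3=0$, so only $7$ is bad and (c) applies.

\emph{Suppose $p=5$, $r=6$, and $X^h$ consists of four points.} As $w_5\le3$, they are not all fixed by $g$. If none is fixed, then $n=2$ and $N=10$, which is exceptional. If exactly one is fixed, then Lemma~\ref{lemm:one} shows that $g$ has type $(1,30)$ and that $h$ is not a scalar at this point. This is impossible, since $g$ fixes the unique point where $h$ is a scalar.

So $g$ fixes two points and interchanges the other two. Thus $N$ is even, $u_5=1$ and $\mu_1\ge2$. Each element of $G$ fixes two or four points of $X^h$. For a symplectic element of order $2$ or $3$, this number would be congruent to $8$ or $6$ modulo $5$. Hence $m\in\{1,5\}$. Lemma~\ref{lemm:two} excludes $N=20$ and $30$, leaving $N=40$.

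We claim that $\mu_8\ge1$. For $m=5$ this holds because $n=8$. For $m=1$ it follows from
$$
0=\chi(X^{g^8})-\chi(X^{g^4})=8(\mu_8-\mu_{40}).
$$
As $r=6$, we get $\mu_1=2$, $\mu_8=1$ and $\mu_2=\mu_4=0$. Then $|A|$ divides $10$. Being the discriminant of a binary form, it equals $5$, and (b) applies.

\subsection*{Case II: $3$ is the largest bad prime, and $9\nmid N$}
Let $h\in G$ have order $3$, and put $r=\rk\rH^h$. We have $3A_3=0$ and $w_3\le3$. Every $G$-orbit of components of $X^h$ has size prime to $3$. If $4\mid N$, then $N\in\{24,48\}$, and $m\in\{1,3\}$ by \eqref{eq:assume}.

\emph{Suppose $h$ is symplectic.} If $G$ has fewer than three orbits on the six points of $X^h$, their sizes are $1,5$ or $2,4$. In the first case $g$ has type $(3,5)$, by Lemma~\ref{lemm:one}. In the second $n=2$ and $4\mid N$, so $N=12$. Both are exceptional, so $u_3=1$ and $\mu_1\ge2$. If $4\nmid N$, then (d) applies. Otherwise $g$ has type $(3,8)$ or $(3,16)$, and
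\begin{equation}
\label{eq:ten}
\mu_1+\mu_2+2\mu_4+4\mu_8+8\mu_{16}=10,\qquad \mu_8+\mu_{16}\ge1.
\end{equation}
Then $e_2\le4$, unless $(\mu_1,\mu_2,\mu_4,\mu_8)=(2,4,0,1)$. In the latter case $A_2$ has at most two generators and is killed by $4$. So $|A_2|\le16$ in all cases, and (d) applies.

From now on $h$ is non-symplectic, and we use Proposition~\ref{prop:AST}.

\emph{Suppose $r\le6$.} If $r=2$, then either $\mu_1=1$ and $|A|=6$, or $\mu_1=2$ and $|A|=9$; apply (a) or (b). If $r=4$ or $6$, then $X^h$ contains a curve and an isolated point. So $u_3=1$, $\mu_1\ge2$ and $e_2\le r-2\le4$, and (d) applies.

\emph{Suppose $r\ge8$ and $X^h$ contains a curve.} Since $w_3\le3$, the curves form one orbit, and so do the $r/2-1\ge3$ isolated points. As $n>2$, there is a point fixed by $g$. It must lie on a curve $C$, which is therefore the only curve in $X^h$. Now $r/2-4=1-\operatorname{genus}(C)$, and $r/2-1$ is prime to $3$. So $C$ is rational and there are four isolated points, permuted cyclically. Hence $g$ is purely non-symplectic of order $24$ or $48$. An element of order $24$ fixes none of the four points, so its fixed locus lies in $C$ and has Euler characteristic $2$. This contradicts Lemma~\ref{lemm:two}.

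\emph{Suppose $X^h$ contains no curve.} Then it consists of three points, and $g$ fixes one or all of them. If it fixes just one, Lemma~\ref{lemm:one} gives type $(1,30)$, and $h$ has a tangent eigenvalue $1$ at this point, which is absurd. So $g$ fixes all three and $u_3=1$.

If $4\mid N$, then $G$ contains a purely non-symplectic element of order $12$ with exactly these three fixed points. Their weights are $2$ or $5$, since they are isolated for $h$. This contradicts \eqref{eq:cot}, where $t_2=2$, $t_5\approx0.31$ and the right side is $2$. So $4\nmid N$, and (d) applies.

\subsection*{Case III: $3$ is the largest bad prime, and $9\mid N$}
Here $N\in\{9,18,27,36,54\}$. An element $h$ of order $3$ is non-symplectic, by Lemma~\ref{lemm:power}. Put $r=\rk\rH^h$. Then $22-r$ is divisible by $6$, and by $18$ if $27\mid N$.

\emph{Suppose $r=4$.} The curves in $X^h$ are one of genus $3$, or one of genus $4$ and one of genus $0$. So $S$ contains a class of square $4$ or $-2$, whence $u_3=1$ and $\mu_1\ge2$. We have $\mu_1+\mu_2+2\mu_3+2\mu_4\le4$, and at most one of $\mu_9,\mu_{27}$ is nonzero. If $\mu_1\ge3$, then $2$ is not bad and (c) applies. If $\mu_1=2$, then $A_3$ is cyclic, and $|A|$ divides $9$ or $12$ according as $\mu_3=1$ or $0$. Then (b) applies.

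\emph{Suppose $r=10$ or $16$.} The Sylow $3$-subgroup is generated by an element $\tau$ of order $9$. Let $\nu_a$ and $\alpha$ refer to $\tau$. Its fixed points of weights $2$ and $5$ are isolated in $X^h$, and those of weights $3$ and $4$ lie on curves of $X^h$. By Lemmas~\ref{lemm:alpha} and~\ref{lemm:power}(3), both kinds occur. As $w_3\le3$, no curve is fixed pointwise by $\tau$. Hence $\alpha=0$ and
$$
(\nu_2,\nu_3,\nu_4,\nu_5)=(1,1,1,0)\quad\text{or}\quad(0,1,4,1).
$$

If $X^h$ contained a curve of genus at least $3$, then $\rH^h$ would be unimodular of rank $10$, so isomorphic to $\rU\oplus\rE_8(-1)$. A Weyl chamber of this lattice has no nontrivial symmetry \cite[Ch.~27]{CS}, and $G$ fixes an ample class. Thus $S=\rH^h$, and $3$ would not be bad. So all curves in $X^h$ have genus at most $2$.

By the Riemann--Hurwitz formula, the number of fixed points of an automorphism of order $3$ of a curve of genus $\gamma$ is congruent to $\gamma+2$ modulo $3$. We have $\nu_3+\nu_4\equiv2\pmod 3$, and at most one curve of $X^h$ is irrational. Hence some rational curve of $X^h$ is $\tau$-invariant. Its orbit and the point of weight $2$ or $5$ already give $w_3=3$. It follows that $u_3=1$, and that all points of weights $3$ and $4$ lie on rational curves. Their number is then even, so $X^\tau$ consists of three points, of weights $2,3,4$. All three are fixed by $G$.

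Suppose that $N$ is even. The involution in $G$ is non-symplectic, since $3\not\equiv8\pmod3$. So $G$ contains a purely non-symplectic element of order $18$ whose fixed locus is $X^\tau$, with one weight in each of $\{2,8\}$, $\{3,7\}$, $\{4,6\}$. The corresponding values of $t_a$ are approximately
$$\{2.92,\ 0.19\},\qquad\{1.02,\ 0.21\},\qquad\{0.54,\ 0.26\}.$$
No choice of one from each pair sums to $4\sin(\pi/9)\approx1.37$, contradicting \eqref{eq:cot}.

Therefore $N=9$, and only $3$ is bad. If $\mu_1\ge3$, then (c) applies. If $\mu_1=2$, then $A$ is cyclic and killed by $9$, and (b) applies.

\subsection*{Case IV: no odd prime is bad}
By (e), it suffices to rule out the possibility that
\begin{equation}
\label{eq:big}
N\in\{16,24,32,40,48\},\qquad\mu_1\ge2,\qquad e_2\ge\max(6,\,3\mu_1-3).
\end{equation}
If $g$ is purely non-symplectic of order $32$, $40$ or $48$, then $\Phi_N$ accounts for $16$ of the $22$ eigenvalues, so $e_2\le5$. In type $(5,8)$ the symplectic subgroup has invariant rank $6$, so $e_2\le4$. In types $(3,8)$ and $(3,16)$, equation \eqref{eq:ten} holds and gives $e_2\le5$. In view of \eqref{eq:assume}, three cases remain.

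\emph{Suppose $N=40$ and the involution $\iota$ is symplectic.} Then an element $h$ of order $5$ is non-symplectic. Write $22-\rk\rH^h=4j$, with $j\ge1$. The $(-1)$-eigenspace of $\iota$ has dimension $8<\varphi(40)$, so $h$ acts trivially on it. Therefore
$$|X^{h\iota}|=\chi(X^h)-16=8-5j,$$
which forces $j=1$. Then $\varphi(n)\le4$, so $4\mid m$. Now $h$ preserves the four points of $X^\iota$ fixed by the subgroup of order $4$, and the other four. So it fixes all eight, contradicting $|X^{h\iota}|=3$.

\emph{Suppose $g$ has type $(1,24)$.} Put $r=\mu_1+\mu_2+2\mu_4+4\mu_8$. Since $\mu_{24}\ge1$, we have $r+2\mu_6\le14$. If $\mu_8=0$, then $4A_2=0$ and (e) applies directly, so assume $\mu_8\ge1$. By Lemma~\ref{lemm:two},
$$3\le\chi(X^g)=2+\mu_1-\mu_2-\mu_3+\mu_6.$$
Hence
$$2e_2=r+\mu_2-\mu_1-2\mu_8\le r+\mu_6-3\le11,$$
contradicting \eqref{eq:big}.

\emph{Suppose $g$ has type $(1,16)$.} We have
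$$\mu_1+\mu_2+2\mu_4+4\mu_8+8\mu_{16}=22.$$
The number $\chi(X^g)=2+\mu_1-\mu_2$ is even, and at least $3$ by Lemma~\ref{lemm:two}. So $\mu_2\le\mu_1-2$, and
$$
e_2=11+\tfrac12(\mu_2-\mu_1)-\mu_8-3\mu_{16}\le10-\mu_8-3\mu_{16}.
$$
Now \eqref{eq:big} gives $\mu_{16}=1$, $\mu_8\le1$ and $\mu_1\le3$. Then $\mu_1+\mu_2\le4$ and $\mu_4\ge3$, so
$$\chi(X^{g^2})=2+\mu_1+\mu_2-2\mu_4\le0.$$
This contradicts Lemma~\ref{lemm:alpha}, and Theorem~\ref{theo:main} is proved. \qed

\section{Relative Jacobians and the exceptional orders}
\label{sect:examples}

\begin{theo}
\label{theo:examples}
For each of the types
$$(1,8),\quad(1,10),\quad(1,11),\quad(1,12),\quad(2,7),\quad(3,5),$$
there exist two K3 surfaces with automorphisms of that type which are equivariantly derived equivalent but not equivariantly isomorphic.
\end{theo}

\subsection*{The surfaces}
Consider the following elliptic K3 surfaces $J\to\bP^1$. The integer $s$ divides $n$.
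$$
\begin{array}{c|l|c|c}
(m,n)&J&s&\text{fibre over }\infty\\ \hline
(1,8)&y^2=x^3+(1+t^8)x+1&8&\text{smooth}\\
(1,10)&y^2=x^3+x+1+t^{10}&5&\mathrm{IV}\\
(1,11)&y^2=x^3+x+1+t^{11}&11&\mathrm{II}\\
(1,12)&y^2=x^3+x+1+t^{12}&12&\text{smooth}\\
(2,7)&y^2=x^3+x^2+(1+t^7)x&7&\mathrm{III}\\
(3,5)&y^2+xy+(1+t^5)y=x^3&5&\mathrm{IV}
\end{array}
$$
The fibre $E$ over $t=0$ is smooth, with $j(E)\neq0,1728$. The automorphism $\sigma(x,y,t)=(x,y,e^{2\pi i/n}t)$ is purely non-symplectic of order $n$.

Over a small disc around $0$, write the fibres as $\bC/(\bZ+\bZ\,\omega(t^n))$, with a $\sigma$-invariant coordinate $z$. Cut out this neighbourhood and glue it back over the punctured disc by
$$
z'=z+\frac ns\cdot\frac{\log t}{2\pi i}.
$$
This preserves $dt\wedge dz$. The resulting surface $X\to\bP^1$ has trivial canonical bundle and Euler characteristic $24$, so it is a K3 surface. The automorphism $\sigma$ extends to $X$, acting on $E$ by $z'\mapsto z'+1/s$. As $\sigma$ is non-symplectic, $X$ is projective.

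When $m=1$, put $g=\sigma$. In the last two rows, $(0,0)$ is a section of $J$ of order $m$. Translation by it commutes with $\sigma$ and with the gluing, so it gives a symplectic automorphism of $X$; let $g$ be its product with $\sigma$. In every case $g$ has type $(m,n)$ and acts on $E$ by a translation $e$. The order of $e$ is $5$ if $N=10$, and $N$ otherwise.

\subsection*{The equivalences}
Let $F\in S$ be the class of a fibre, let $k>0$ be prime to $N$, and put $v=(0,F,k)$. As $F$ is primitive, some class in $\rH$ has degree $1$ on $F$. The sum of its $G$-translates lies in $S$ and has degree $N$. So there is an invariant Mukai vector $w$ with $\langle v,w\rangle=1$.

Choose a general ample class $L\in S$. A strictly $L$-semistable sheaf with Mukai vector $v$ would have a subsheaf with Mukai vector $v'=(0,F',k')$, where
$$0<\frac{k'}k=\frac{F'\cdot L}{F\cdot L}<1.$$
There are finitely many candidates for $v'$, since $F'$ and $F-F'$ are effective. By the choice of $L$, the class $kF'-k'F$ is then orthogonal to $S$. This gives $\langle v',w\rangle=k'/k$, which is not an integer.

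Hence the moduli space $Y_k$ of $L$-stable sheaves with Mukai vector $v$ is projective and fine. It is a K3 surface, and a universal sheaf $\cE$ on $X\times Y_k$ induces a derived equivalence \cite{Mukai,Bridge}. Taking supports gives a fibration $Y_k\to\bP^1$, with fibre $\Pic^k(X_t)$ whenever $X_t$ is smooth. The group $G$ acts on $Y_k$ by push-forward of sheaves.

Let $\pi$ be the projection to $Y_k$. Choose a class $W\in K(X)$ with invariant Mukai vector and $\chi(\cE_y\otimes W)=1$ for $y\in Y_k$. Tensoring $\cE$ with a line bundle from $Y_k$ multiplies $\det R\pi_*(\cE\otimes W)$ by that line bundle. So there is a unique universal sheaf, up to isomorphism, for which this determinant is trivial. By Grothendieck--Riemann--Roch the condition depends only on the Mukai vector of $W$, so this sheaf is invariant under the diagonal action of $G$. It is simple and $\rH^2(G,\bC^\times)=0$, so it can be linearized. Thus all the $Y_k$ are equivariantly derived equivalent to $X$. In particular, $g$ acts on each of them with type $(m,n)$.

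\subsection*{Distinguishing the actions}
On $\Pic^k(E)\subset Y_k$, the automorphism $g$ acts by the translation $ke$. As $n>2$, it has a fixed point, necessarily over $\infty$. So $\Pic^k(E)$ is the only invariant fibre without fixed points. Since $j(E)\ne0,1728$, an equivariant isomorphism $Y_k\simeq Y_l$ \emph{respecting the fibrations} can exist only if
\begin{equation}
\label{eq:pm}
ke=\pm le.
\end{equation}

For $N=8,10,12$, the involution in $G$ fixes a smooth fibre of $X$ pointwise: the fibre over $\infty$ for $N=8,12$, and $E$ for $N=10$. The same then holds on $Y_k$. Distinct curves in the fixed locus are disjoint, so all fixed curves of genus one define the same fibration. Every equivariant isomorphism therefore respects the fibrations. By \eqref{eq:pm}, $Y_1$ is not equivariantly isomorphic to $Y_3$ for $N=8,10$, nor to $Y_5$ for $N=12$.

For $N=11,14,15$, we first compute $\rk S$. The fibre of $X$ over $\infty$ is simply connected and has $m$ components. They are preserved by $\sigma$ and permuted cyclically by the translation of order $m$. The fixed locus of a non-symplectic element of $G$ lies in this fibre. Its Euler characteristic is thus $m+1$ for elements of $\langle\sigma\rangle$, and $1$ for the others. Averaging the Lefschetz formula over $G$, we find that $2+\rk S$ equals
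$$
\frac{24+10\cdot2}{11},\qquad\frac{24+8+6\cdot3+6}{14},\qquad\frac{24+2\cdot6+4\cdot4+8}{15},
$$
respectively. So $\rk S=2$ in each case, and the same holds for $Y_1$. Hence $Y_1$ has at most two invariant genus one fibrations. If all the $Y_k$ were equivariantly isomorphic, \eqref{eq:pm} would give at least $\varphi(N)/2\ge3$ of them. This proves Theorem~\ref{theo:examples}. \qed

\section{Application to arbitrary finite groups}
\label{sect:groups}

\begin{theo}
\label{theo:groups}
Let a finite group $G\ne1$ act faithfully on projective K3 surfaces $X$ and $Y$, and suppose that they are equivariantly derived equivalent. If $|G|\ne11$, then $X$ and $Y$ are isomorphic as surfaces. For $|G|=11$ they need not be.
\end{theo}

\begin{proof}
There are no symplectic automorphisms of order $11$. So an $11$-group acts faithfully on $\rH^{2,0}(X)$ and is cyclic, of order at most $11$ because $\varphi(121)>22$. Thus, if $|G|\neq11$, there is an element $h\in G$ of prime order $p\ne11$.

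If $h$ is non-symplectic, apply Theorem~\ref{theo:main} to $\langle h\rangle$. If $h$ is symplectic and $p$ is odd, then $X$ has Picard rank at least $13$, and so has no nontrivial Fourier--Mukai partners \cite{Mukai,HLOY}. If $h$ is a symplectic involution, then $\Pic(X)$ contains $\rE_8(-2)$ and is rigid by \cite[Prop.~9.2]{HT}. (This also follows from Lemma~\ref{lemm:local}: no odd prime is bad, and $u_2\ge2$ or $l_1\ge8$.) The counting formula of \cite{HLOY} again gives $X\simeq Y$.

For the last claim, carry out the construction of Section~\ref{sect:examples} with
$$y^2=x^3+x+c+t^{11}.$$
The transcendental lattice of $X$ has rank $10$ or $20$. In rank $10$ the period spans an eigenspace of $g$, so only countably many surfaces occur, each with countably many automorphisms and genus one fibrations. Since $j(E)$ varies with $c$, the surface $X$ and all the $Y_k$ have Picard rank two for very general $c$.

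On such a surface, an automorphism of order $11$ acts trivially on the Picard group, so it is determined by its action on $\rH^{2,0}$. Hence every isomorphism $Y_k\simeq Y_l$ is equivariant. By Section~\ref{sect:examples}, the $Y_k$ are not all isomorphic.
\end{proof}

\begin{thebibliography}{HLOY}

\bibitem[ACV]{ACV}
M.~Artebani, P.~Comparin, and M.~E. Vald\'es, \emph{Order 9 automorphisms of K3 surfaces}, Comm. Algebra \textbf{48} (2020), 3661--3672.

\bibitem[AST]{AST}
M.~Artebani, A.~Sarti, and S.~Taki, \emph{K3 surfaces with non-symplectic automorphisms of prime order}, Math. Z. \textbf{268} (2011), 507--533. Numbering as in arXiv:0903.3481.

\bibitem[AS]{AtSi}
M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem[BH]{BH}
S.~Brandhorst and T.~Hofmann, \emph{Finite subgroups of automorphisms of K3 surfaces}, arXiv:2112.07715.

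\bibitem[Br]{Bridge}
T.~Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. \textbf{498} (1998), 115--133.

\bibitem[BM]{BM}
T.~Bridgeland and A.~Maciocia, \emph{Complex surfaces with equivalent derived categories}, Math. Z. \textbf{236} (2001), 677--697.

\bibitem[CS]{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem[Ha]{Hart}
R.~Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES \textbf{36} (1969), 111--125.

\bibitem[HT22]{HT22}
B.~Hassett and Yu.~Tschinkel, \emph{Equivariant derived equivalence and rational points on K3 surfaces}, arXiv:2205.14470.

\bibitem[HT23]{HT}
B.~Hassett and Yu.~Tschinkel, \emph{Involutions on K3 surfaces and derived equivalence}, arXiv preprint, 2023.

\bibitem[HLOY]{HLOY}
S.~Hosono, B.~H. Lian, K.~Oguiso, and S.-T. Yau, \emph{Fourier--Mukai number of a K3 surface}, arXiv:math/0202014.

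\bibitem[Ke14]{Keum60}
J.~Keum, \emph{K3 surfaces with an order 60 automorphism and a characterization of supersingular K3 surfaces with Artin invariant 1}, Math. Res. Lett. \textbf{21} (2014), 509--520.

\bibitem[Ke16]{Keum}
J.~Keum, \emph{Orders of automorphisms of K3 surfaces}, Adv. Math. \textbf{303} (2016), 39--87.

\bibitem[MS]{MS}
R.~Meinsma and E.~Shinder, \emph{Derived equivalence of elliptic K3 surfaces and Jacobians}, arXiv:2303.16638.

\bibitem[MM]{MM}
R.~Miranda and D.~R. Morrison, \emph{Embeddings of integral quadratic forms}, manuscript, 2009. See also \emph{The number of embeddings of integral quadratic forms. I, II}, Proc. Japan Acad. Ser. A \textbf{61} (1985), 317--320, and \textbf{62} (1986), 29--32.

\bibitem[Mu]{Mukai}
S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces. I}, Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 341--413.

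\bibitem[Ni1]{Nik-finite}
V.~V. Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. \textbf{38} (1979), 75--137.

\bibitem[Ni2]{Nik-lattice}
V.~V. Nikulin, \emph{Integer symmetric bilinear forms and some of their geometric applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 111--177.

\bibitem[OZ]{OZ}
K.~Oguiso and D.-Q. Zhang, \emph{K3 surfaces with order 11 automorphisms}, arXiv:math/9907020.

\bibitem[Ok]{Okada}
T.~Okada, \emph{On an extension of a theorem of S.~Chowla}, Acta Arith. \textbf{38} (1981), 341--345.

\bibitem[Ue]{Uehara}
H.~Uehara, \emph{An example of Fourier--Mukai partners of minimal elliptic surfaces}, arXiv:math/0312499.

\end{thebibliography}

\end{document}
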